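# Shear coordinates under pinching: a proof by one cross-ratio inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roger characterized convergence in the augmented Teichmüller space in terms of shear coordinates. We derive both directions of his theorem from one elementary inequality for cross-ratios. The argument also gives a linear error bound valid on all of Teichmüller space.

## 1. The theorem, previous work, and what is new

Let $S$ be a connected oriented surface of finite type, with at least one puncture and $\chi(S)<0$. Let $\mathcal T(S)$ be its Teichmüller space of complete finite-area hyperbolic metrics. Fix an ideal triangulation $\lambda$ and a multicurve $\gamma$ in minimal position, and put $S_\gamma=S\smallsetminus\gamma$. Write $\ell_m(\gamma)$ for the total geodesic length of $\gamma$ in the metric $m$.

The multicurve cuts the edges of $\lambda$ into *segments*. Their isotopy classes in $S_\gamma$ form an ideal triangulation $\lambda_\gamma$, as we reprove in §3. Let $k(e,f)$ be the number of segments of $e\in\lambda$ in the class $f\in\lambda_\gamma$. Let $s_m(e)$ be the logarithmic shear of $m$ along $e$, and set
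$$\theta_m(f)=\sum_{e\in\lambda}k(e,f)\,s_m(e).$$
In the notation of [R2], $\exp\theta_m=\Theta_{\gamma,\lambda}(x_\lambda(m))$.

As in [R2], a family $m_t\in\mathcal T(S)$ converges to $m_*\in\mathcal T(S_\gamma)$ in the augmented Teichmüller space if

**(L)** $\ \ell_{m_t}(\alpha)\to\ell_{m_*}(\alpha)$ for every simple closed curve $\alpha$ disjoint from $\gamma$, where curves around cusps have length $0$.

The main theorem of [R2], Theorem 3 of its introduction, is the following.

**Theorem A.** *Let $m_t\in\mathcal T(S)$ and $m_*\in\mathcal T(S_\gamma)$, and suppose that $\ell_{m_t}(\gamma)\to0$ as $t\to0$. Then*
$$m_t\to m_*\quad\Longleftrightarrow\quad \theta_{m_t}(f)\to s_{m_*}(f)\ \text{ for every } f\in\lambda_\gamma .$$

**Previous work.** The only proof I know is Roger's, although I have not been able to search the later literature. It treats the two directions separately. The forward implication is Proposition 6 of [R1]. The converse is Appendix B of [R2]. That proof expands traces as sums over paths in "domino diagrams". It then eliminates the unwanted monomials using a divergence lemma for shearing cocycles and an analysis of left and right turns.

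**What is new.** Each edge $f\in\lambda_\gamma$ is the diagonal of a quadrilateral whose vertices correspond to four peripheral elements of the fundamental group of a component of $S_\gamma$. Let $\sigma_m(f)$ be the logarithmic cross-ratio of their attracting or parabolic fixed points in the metric $m$. The precise definition is (3) below.

**Theorem B.** *There is a constant $K=K(\lambda,\gamma)$ such that, for all $m\in\mathcal T(S)$ and $f\in\lambda_\gamma$,*
$$|\theta_m(f)-\sigma_m(f)|\le K\,\ell_m(\gamma).$$

The proof is a telescoping sum. Its only estimate is that $(v+x)/(u+x)$ lies between $1$ and $v/u$ when $u,v>0$ and $x\ge0$. Both directions of Theorem A follow at once, because a representation and the fixed points of its peripheral elements determine each other continuously.

No trace expansion, divergence lemma, or result of [R1, R2] is used, and $m_t$ need not be continuous in $t$. Section 6 gives short proofs of the other results in the introduction of [R2].

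## 2. Classical background

**The circle at infinity.** The circles at infinity of the universal covers of $(S,m)$, for $m\in\mathcal T(S)$, are canonically identified by orientation-preserving, $\pi_1S$-equivariant homeomorphisms. We regard them as a single circle. Its cyclic order and its $\pi_1S$-action do not depend on $m$, but its cross-ratios do.

For $\{a,b\}\cap\{c,d\}=\varnothing$, use any upper half-plane model for $m$ to define
$$[a,b;c,d]=[a,b;c,d]_m=\log\frac{|a-d|\,|b-c|}{|a-c|\,|b-d|}.$$
Directly from this formula,
$$[a,b;c,d]=[c,d;a,b]=-[b,a;c,d],\qquad [a,b;c,d]-[a',b;c,d]=[a,a';c,d].\tag{1}$$
We also have
$$[a,b;c,a']+[a',b;a,d]=[a',b;c,d]+[a,a';c,b],\tag{2}$$
since both sides equal $\log\dfrac{|a-b|\,|b-c|\,|a'-d|}{|a'-b|\,|a-c|\,|b-d|}$.

If $a,d,b,c$ are in counterclockwise order, the shear along the diagonal $ab$ of this ideal quadrilateral is $[a,b;c,d]$. The opposite sign convention would make no difference below.

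**Lengths and holonomy.** It is classical that the topology of the augmented Teichmüller space can also be described by representations (see [A]). Precisely, (L) is equivalent to

**(R)** For each component $F$ of $S_\gamma$, the restricted holonomies $\rho_t:\pi_1F\to\mathrm{PSL}_2(\mathbb R)$ of $m_t$ converge, after conjugation, to the holonomy $\rho_*$ of $m_*|_F$.

For completeness we recall the usual argument (compare [FM, Ch. 10]). The formula $|\mathrm{tr}|=2\cosh(\ell/2)$ shows that (R) implies (L).

For the converse, take Fenchel–Nielsen lengths $l$ and twists $\tau$ on $F$. Suitably normalized, the holonomy is continuous in $(l,\tau)$, where boundary length $0$ means a cusp. By (L), the lengths converge. For an interior pants curve $\alpha$, choose a simple closed curve $\beta\subset F$ that crosses $\alpha$ essentially and misses the other pants curves. Its length $L(l,\tau_\alpha)$ is strictly convex in $\tau_\alpha$ [K]. Hence the continuous function $L(l,\tau_\alpha+l_\alpha)-L(l,\tau_\alpha)$ is strictly increasing in $\tau_\alpha$. It is the difference between the lengths of a Dehn twist of $\beta$ and of $\beta$, so by (L) it converges to its value at $m_*$. Therefore $\tau_\alpha$ converges to its value at $m_*$, which gives (R).

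## 3. The induced triangulation and its shadows

Realize $\lambda$ and $\gamma$ by geodesics in a reference metric. Each arc of $\gamma$ in a triangle of $\lambda$ cuts off a corner. The triangle is therefore divided into one *central piece*, with three sides on $\lambda$, and some *bands*, each with two sides on $\lambda$. In $S_\gamma$, central pieces are ideal triangles and bands are ideal bigons.

Group the segments into maximal *chains*, in which consecutive segments bound a band. A chain may consist of one segment. No chain closes up, since its bands would then form an annular component of $S_\gamma$. So every chain has a central piece at each end.

Keeping one segment from each chain thus cuts $S_\gamma$ into ideal triangles. The segments kept are essential and pairwise non-isotopic: gluing hyperbolic ideal triangles with zero shears makes them distinct geodesics of a complete metric. Hence $\lambda_\gamma$ is an ideal triangulation. Its edges correspond to the chains, and its triangles to the central pieces.

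Let $F$ be a component of $S_\gamma$, and let $\Omega\subset\mathbb H^2$ be a component of its preimage. Then $\Omega$ is convex and is a universal cover of $F$. Lift $\lambda_\gamma$ to $\Omega$. Each *vertex* $V$ of the lifted triangulation is either a cusp point of $\Omega$ or a boundary geodesic of $\Omega$. Define its **shadow** $I_V$ in the circle at infinity as follows.

- If $V$ is a cusp point, then $I_V=\{V\}$.
- If $V$ is a geodesic, then $I_V$ is the closed arc that $V$ cuts off on the side away from $\Omega$.

*Distinct vertices have disjoint shadows.* Indeed, distinct lifts of components of $\gamma$ are disjoint. By discreteness they share no endpoint, and none ends at a cusp point.

Let $g_V$ be the generator of the stabilizer of $V$ in $\pi_1F$ selected by the boundary orientation of $F$. Let $p(V)\in I_V$ be its attracting or parabolic fixed point. The map $p$ is $\pi_1F$-equivariant.

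Suppose a lift of $f\in\lambda_\gamma$ is the diagonal $AB$ of the quadrilateral with vertices $A,D,B,C$ in counterclockwise order. The four shadows occur in the same cyclic order. Define
$$\sigma_m(f)=[p(A),p(B);p(C),p(D)]_m.\tag{3}$$
By equivariance, this does not depend on the lift. The four vertices are distinct because we work in the universal cover, so self-folded triangles need no separate treatment.

## 4. Proof of Theorem B

Write $X\approx Y$ if $|X-Y|\le N\ell_m(\gamma)$ for all $m\in\mathcal T(S)$, with $N$ independent of $m$.

**Lemma.** *Fix points $a,a'\in I_V$ and $u,v\notin I_V$. Then $[a,a';u,v]\approx0$.*

*Proof.* If $V$ is a cusp point, then $a=a'$ and the expression vanishes.

Otherwise $g_V$ acts without fixed points on the open arc complementary to $I_V$. So, for some $N$, the point $v$ lies between $g_V^{-N}u$ and $g_V^Nu$ in that arc. This condition does not involve $m$.

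Given $m$, choose the half-plane model in which $I_V=[-\infty,0]$. Then $u,v>0$ and $g_V(z)=e^{\pm l}z$, where $l\le\ell_m(\gamma)$ is the length of a component of $\gamma$. Hence $|\log(v/u)|\le Nl$. Now
$$[a,a';u,v]=\log\frac{v+|a|}{u+|a|}-\log\frac{v+|a'|}{u+|a'|},$$
where a fraction involving $\infty$ is read as $1$. Both logarithms lie between $0$ and $\log(v/u)$, so their difference has absolute value at most $Nl$. ∎

Fix $f$ and $A,B,C,D$ as in (3). The lifted chain of $f$ consists of segments from $A$ to $B$, lying on successive lifted edges $e_1,\dots,e_n$ of $\lambda$. Write $e_j=a_jb_j$ with $a_j\in I_A$ and $b_j\in I_B$.

The edge $e_j$ separates two lifted triangles $T_{j-1}$ and $T_j$ of $\lambda$. Call their vertices opposite $e_j$ respectively $c_j$ and $d_j$. We number the chain so that the central pieces of $T_0$ and $T_n$ are $ABC$ and $ABD$. Then
$$c:=c_1\in I_C,\qquad d_n\in I_D,\qquad \theta_m(f)=\sum_{j=1}^n s_j,\quad\text{where } s_j=[a_j,b_j;c_j,d_j].$$

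**Step 1: the sum telescopes.** Put $U_j=[a_j,b_j;c,d_j]$, so that $U_1=s_1$. For $j<n$, the edges $e_j$ and $e_{j+1}$ are two sides of $T_j$, so they share an endpoint.

If $b_j=b_{j+1}$, then $d_j=a_{j+1}$ and $c_{j+1}=a_j$, and (2) reads
$$U_j+s_{j+1}=U_{j+1}+[a_j,a_{j+1};c,b_j].$$
The last term is $\approx0$ by the Lemma, since $a_j,a_{j+1}\in I_A$ and $c,b_j\notin I_A$.

If $a_j=a_{j+1}$, exchange the roles of $a$ and $b$. The last term becomes $-[b_j,b_{j+1};c,a_j]$, which is $\approx0$ by the Lemma applied to $I_B$.

Summing over $j$ gives
$$\theta_m(f)\approx U_n=[a_n,b_n;c,d_n].$$

**Step 2: move the four points.** The points $a_n,b_n,c,d_n$ lie in the disjoint shadows $I_A,I_B,I_C,I_D$. Replace them, one at a time, by $p(A),p(B),p(C),p(D)$. By (1), each replacement changes the cross-ratio by a term of the form treated in the Lemma. Hence $\theta_m(f)\approx\sigma_m(f)$.

There are finitely many edges $f$, so one constant $K$ works for all of them. ∎

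## 5. Proof of Theorem A

Since $\ell_{m_t}(\gamma)\to0$, Theorem B lets us replace $\theta_{m_t}$ by $\sigma_{m_t}$. It remains to show, for each component $F$, that $\rho_t\to\rho_*$ up to conjugation if and only if $\sigma_{m_t}(f)\to s_{m_*}(f)$ for all edges $f$ in $F$.

Let $p_t(V)\in\partial\mathbb H^2$ be the attracting or parabolic fixed point of $\rho_t(g_V)$. Let $p_*(V)$ be the unique fixed point of the parabolic $\rho_*(g_V)$. The cross-ratio (3), evaluated on $p_t$, is $\sigma_{m_t}(f)$. Evaluated on $p_*$, it is $s_{m_*}(f)$, by the definition of shear.

Suppose $\rho_t\to\rho_*$. Every accumulation point of $p_t(V)$ is fixed by $\rho_*(g_V)$, so $p_t(V)\to p_*(V)$. The four limit points of each quadrilateral are distinct, so the cross-ratios converge.

Conversely, suppose the cross-ratios converge. Conjugate $\rho_t$ so that $p_t=p_*$ at the vertices $V_1,V_2,V_3$ of one triangle. Three vertices of a cyclically ordered ideal quadrilateral, together with its shear, determine the fourth vertex continuously. Passing from triangle to adjacent triangle, we obtain $p_t(V)\to p_*(V)$ for every $V$. For $h\in\pi_1F$ and $i=1,2,3$, it follows that
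$$\rho_t(h)\,p_*(V_i)=p_t(hV_i)\longrightarrow p_*(hV_i)=\rho_*(h)\,p_*(V_i).$$
A Möbius map depends continuously on the images of three distinct points, so $\rho_t(h)\to\rho_*(h)$. ∎

## 6. The other results of Roger's paper

This section is not needed for Theorems A and B.

**The Ptolemy homomorphism ([R2, Theorem 1]).** *The map $\lambda\mapsto\lambda_\gamma$ extends to a homomorphism $\pi_\gamma$ of Ptolemy groupoids, sending each diagonal exchange to a diagonal exchange or an identity.*

The groupoid is generated by diagonal exchanges, subject to the bigon, square and pentagon relations. The triangulations in a generator or a relation all refine one decomposition of $S$ into ideal polygons. This decomposition lacks one diagonal for a generator, and at most two for a relation.

The multicurve cuts an ideal $k$-gon into ideal $k_i$-gons of $S_\gamma$. Each cut adds one piece and two sides, so $\sum(k_i-2)=k-2$. After collapsing bigons, the remaining pieces therefore satisfy $\sum(k_i-3)\le k-3$. Thus the induced triangulations refine one polygonal decomposition of $S_\gamma$, and *the number of missing diagonals has not increased*.

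A generator consequently goes to a diagonal exchange or an identity. A relation goes to a closed path in the exchange graph of a family of polygons lacking at most two diagonals. That graph is a point, an edge, a square or a pentagon, and every closed path in it is trivial by the defining relations. ∎

**Compatibility with cutting ([R2, Theorem 2]).** The construction of $\lambda_\gamma$ is topological, so every mapping class $h$ satisfies
$$h\big(\lambda_{h^{-1}\gamma}\big)=(h\lambda)_\gamma.\tag{4}$$
Write $[\lambda',\lambda]$ for the morphism from $\lambda$ to $\lambda'$. If $h$ stabilizes $\gamma$ and has restriction $\zeta(h)$ to $S_\gamma$, then (4) gives
$$\pi_\gamma[h\lambda,\lambda]=[\zeta(h)\lambda_\gamma,\lambda_\gamma].$$
If $h$ is a product of Dehn twists about components of $\gamma$, then $\zeta(h)=1$, so $[h\lambda,\lambda]\in\ker\pi_\gamma$. These two statements are the commutativity of Roger's diagram. ∎

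**Limits of coordinate changes ([R2, Proposition 4]).** The changes $\Phi_{\lambda\lambda'}$ of exponential shear coordinates are rational maps, continuous on the positive orthant [L]. Suppose $m_t\to m_*$. Applying Theorem A to $\lambda$ and to $\lambda'$ shows that both
$$\Theta_{\gamma,\lambda}\circ\Phi_{\lambda\lambda'}(x_{\lambda'}(m_t))\quad\text{and}\quad\Phi_{\lambda_\gamma\lambda'_\gamma}\circ\Theta_{\gamma,\lambda'}(x_{\lambda'}(m_t))$$
converge to the $\lambda_\gamma$-coordinates of $m_*$. ∎

**The action on strata ([R2, Theorem 5]).** A mapping class $h$ gives an isometry $(S_{h^{-1}\gamma},h^*m_*)\to(S_\gamma,m_*)$. By (4), the $\lambda_{h^{-1}\gamma}$-coordinates of $h^*m_*$ are the $(h\lambda)_\gamma$-coordinates of $m_*$, with the edges relabelled by $h$. So $h$ acts by the rational map $\Phi_{(h\lambda)_\gamma\lambda_\gamma}$ followed by this relabelling. If $h$ stabilizes $\gamma$, then (4) shows that both the coordinate change and the relabelling are those of $\zeta(h)$. ∎

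## Credits

The triangulation $\lambda_\gamma$, its description by collapsing bigons, the map $\Theta$, and the statements of Theorem A and §6 are Roger's. The numbers $\sigma_m(f)$ are the shears of the triangulation obtained by spinning $\lambda_\gamma$ around $\gamma$, a construction of Thurston [T]. The Lemma is an elementary relative of the classical fact that the Liouville measure of the geodesics crossing a segment is proportional to its length (see [B]). The contribution here is Theorem B, its telescoping proof, and the resulting proof of Theorem A.

## References

- [A] W. Abikoff, *Degenerating families of Riemann surfaces*, Ann. of Math. 105 (1977).
- [B] F. Bonahon, *The geometry of Teichmüller space via geodesic currents*, Invent. Math. 92 (1988).
- [FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- [K] S. Kerckhoff, *The Nielsen realization problem*, Ann. of Math. 117 (1983).
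- [L] X. Liu, *The quantum Teichmüller space as a noncommutative algebraic object*, J. Knot Theory Ramifications 18 (2009).
- [R1] J. Roger, *Factorization rules in quantum Teichmüller theory*, Algebr. Geom. Topol. 13 (2013).
- [R2] J. Roger, *Ptolemy groupoids, shear coordinates and the augmented Teichmüller space*, arXiv:1210.5509.
- [T] W. Thurston, *Minimal stretch maps between hyperbolic surfaces*, arXiv:math/9801039.
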